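\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Ch}{{\sf Ch}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
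\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\BE}{BE}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Bakry-\'Emery conditions under $L^1$ lower Ricci bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that lower Ricci bounds are stable under violations which are small in $L^1$. Consider closed $n$-manifolds on which the mean value of the negative part of $\Ric-K$ tends to zero. Then Bochner's inequality holds with an error tending to zero. Under a uniform compactness condition on the spectra, a subsequence converges to a finite union of compact $\RCD(K,n)$ spaces. For $K\ge0$ a uniform spectral gap is enough. Such conclusions were known under smallness in $L^p$ for $p>n/2$ or in the Kato sense, and the exponent $1$ is optimal. As consequences, the theorems of L\'evy-Gromov, Lichnerowicz and Myers hold with their sharp constants, up to small additive errors, and uniform limits of such metrics are $\RCD(K,n)$.
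\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, let $\meas$ be its volume measure normalized by $\meas(M)=1$, and let $\Ric_{\min}(x)$ be the smallest eigenvalue of the Ricci tensor at $x$. We measure the failure of $\Ric\ge K$ by
\begin{equation}\label{eps}
\eps_K(M):=\int_M(K-\Ric_{\min})_+\,d\meas .
\end{equation}
Manifolds with $\eps_K=0$ and bounded diameters subconverge to $\RCD(K,n)$ spaces, by Gromov's precompactness theorem and the stability results of Lott-Villani \cite{LV}, Sturm \cite{St} and Ambrosio-Gigli-Savar\'e \cite{AGS14}. These spaces are characterized by the Sobolev to Lipschitz property together with the Bakry-\'Emery condition $\BE(K,n)$, which is a weak form of
\begin{equation}\label{boch}
\frac12\Delta|\nabla f|^2\ge\frac{(\Delta f)^2}{n}+\langle\nabla f,\nabla\Delta f\rangle+K|\nabla f|^2 .
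\end{equation}
See \cite{AGS15,EKS,AMS}. In this paper we ask what remains of this picture if we only know that
\begin{equation}\label{hyp}
\eps_K(M_k)\to0 .
\end{equation}

If the integrand in (\ref{eps}) is small in $L^p$ for some $p>n/2$, much of the comparison theory survives. We refer to \cite{Ga} by Gallot, \cite{PW} by Petersen-Wei and \cite{Au} by Aubry. In this range Ketterer \cite{Ke} proved that the limits satisfy the curvature-dimension condition. Carron-Mondello-Tewodrose \cite{CMT} obtained $\RCD$ limits when the Kato constant of the negative part of the Ricci curvature tends to zero. Both assumptions imply (\ref{hyp}). For $p\le n/2$, the examples in \cite{Ga,Au} show that the diameter and the topology are out of control. Sprouse \cite{Sp} proved a diameter bound from smallness in $L^1$, assuming in addition a pointwise lower Ricci bound.

Our starting point is the work \cite{Ho} by Honda. He showed that two closed manifolds with $\Ric\ge K$, glued at a point, satisfy $\BE(K,n)$ and are not $\RCD$. For $n\ge3$ this glued space is a Gromov-Hausdorff limit of connected sums satisfying (\ref{hyp}) (Example \ref{sum}). Thus (\ref{hyp}) does not give $\RCD$ limits in the Gromov-Hausdorff sense, but it may still give (\ref{boch}). Honda's method extends (\ref{boch}) across a set of zero capacity, provided that eigenfunctions have bounded gradients. Such gradient bounds are the central issue in the later works on singular spaces. We refer to \cite{HS} by Honda-Sun and \cite{AS} by Antonelli-Sz\'ekelyhidi for singular sets of sufficiently large codimension. For singular K\"ahler spaces, Sz\'ekelyhidi \cite{Sz} and Guo-Song \cite{GS} derived the gradient bounds from approximations with $L^2$ bounds on the Ricci curvature; see also \cite{GSS} by Guo-Song-Sturm. Under (\ref{hyp}) there is no uniform gradient bound at all.

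Our first result is that none is needed: on every closed manifold with $\eps_K(M)\le1$, the weak form of (\ref{boch}) holds up to the error $C\eps_K(M)^{1/3}$ (Theorem \ref{error}). The main result (Theorem \ref{main}) is then roughly the following.
\begin{quote}
\emph{Assume (\ref{hyp}). Assume also that the $j$-th eigenvalues of $M_k$ tend to infinity with $j$, uniformly in $k$, or that $K\ge0$ and the spectral gaps are bounded away from zero. Then a subsequence converges to a finite union of compact $\RCD(K,n)$ spaces.}
\end{quote}
The convergence means that the heat flows converge in norm, that perimeters are lower semicontinuous, and that the $1$-Lipschitz functions converge after a conformal change which tends to the identity in $L^2$. The idea of recovering a limit distance from the energy, or after a small modification, is familiar from the stability theory for scalar curvature \cite{LNN,DS}.

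To our knowledge this is the first such theorem for any $p<n/2$ without further curvature assumptions. The exponent $1$ cannot be lowered (Example \ref{cone}), and neither the spectral assumption nor the conformal change can be omitted (Example \ref{sum}). It follows that the theorems of L\'evy-Gromov, Lichnerowicz and Myers are stable in $L^1$ (Corollary \ref{comparison}). It also follows that under uniform doubling and Poincar\'e inequalities the Gromov-Hausdorff limit itself is bi-Lipschitz to an $\RCD(K,n)$ space (Corollary \ref{pi}). We do not obtain a bound on the unnormalized volume (Question \ref{q}).

Let us explain the idea. In the Bochner formula the Ricci tensor is paired with $\nabla f\otimes\nabla f$, which is unbounded. We replace the Laplacian by a quasilinear operator $\dv Z$, whose flux $Z$ equals $\nabla u$ up to a large level and saturates beyond it. The Bochner formula for $Z$ keeps its sign, as in the second order estimates of Cianchi-Maz'ya \cite{CM}, and now the Ricci tensor is paired with a \emph{bounded} tensor. The same formula shows that the saturated region has small capacity. Hence a cut-off argument in the spirit of \cite{Ho} brings us back to the linear equation.

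The paper is organized as follows. Section 2 recalls the $\BE$ and $\RCD$ conditions. Section 3 contains the main results and their proofs. The appendix provides an auxiliary criterion for an abstract $\BE$ space to be a finite union of $\RCD$ spaces.

\section{$\BE$ and $\RCD$ spaces}

We will construct the limit space first without any topology, so we use the following setting.

\begin{definition}[Diffusion space]
A \emph{diffusion space} is a probability space $(\Omega,\cF,\meas)$ with a symmetric Dirichlet form $\cE$ on $L^2(\cF)$, whose domain $\V$ contains $1$, and with a symmetric bilinear map $\Gamma:\V\times\V\to L^1$ such that $\Gamma(f):=\Gamma(f,f)\ge0$, $\cE(f,g)=\int\Gamma(f,g)$ and
$$
\Gamma(\Phi(f^1,\dots,f^j),g)=\sum_i\partial_i\Phi(f^1,\dots,f^j)\,\Gamma(f^i,g)
$$
for all $\Phi\in C^2(\mathbb R^j)$, $f^i\in\V\cap L^\infty$ and $g\in\V$.
\end{definition}

Such a form is strongly local, and $\Gamma$ obeys the usual rules for maxima, minima and Lipschitz compositions; see \cite[Chapter I]{BH} and \cite[Section 2.1]{AGS15}. We write $|\nabla f|:=\Gamma(f)^{1/2}$, and denote the generator by $\Delta$ and the semigroup by $P_t$. We do not assume that $L^2(\cF)$ is separable.

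\begin{definition}[$\BE$ condition]
A diffusion space satisfies $\BE(K,N)$ if
\begin{equation}\label{be}
\frac12\int\Gamma(f)\Delta\varphi\ge\int\varphi\Big(\frac{(\Delta f)^2}{N}+\Gamma(f,\Delta f)+K\Gamma(f)\Big)
\end{equation}
whenever $f\in D(\Delta)$, $\Delta f\in\V$, $0\le\varphi\in D(\Delta)$ and $\varphi,\Delta\varphi\in L^\infty$.
\end{definition}

Put $I_K(t):=\int_0^te^{2Ks}ds$ and $K_-:=\max\{-K,0\}$. By \cite[Corollary 2.3]{AGS15}, $\BE(K,N)$ implies
\begin{equation}\label{grad}
\Gamma(P_tf)+\frac2NI_{-K}(t)(\Delta P_tf)^2\le e^{-2Kt}P_t\Gamma(f),\qquad 2I_K(t)\Gamma(P_tf)\le P_t(f^2),
\end{equation}
for $f\in\V$ and for $f\in L^2$, respectively.

\begin{definition}[$\RCD$ space]
A compact metric measure space $(X,\dist,\meas)$ with $\meas(X)<\infty$ and full support is an \emph{$\RCD(K,N)$ space} if its Cheeger energy $\Ch$ is quadratic, the form $2\Ch$ satisfies (\ref{be}), and every Sobolev function with $|\nabla f|\le1$ has a $1$-Lipschitz representative. We allow $X$ to be a point. In a \emph{finite union} of such spaces, the pieces are disjoint and at infinite distance from each other.
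\end{definition}

For the equivalence with the definition by optimal transport, see \cite{AGS15,EKS,AMS,CaMi}. The total variation on $X$ is the $L^1$-lower semicontinuous envelope of $\int\mathrm{Lip}f\,d\meas$. It is at most $\int|\nabla f|\,d\meas$ for a Sobolev function $f$, and $\Per(A)$ denotes the total variation of $1_A$. We use the following special case of the main result of Ambrosio-Gigli-Savar\'e.

\begin{theorem}[{\cite[Theorems 1.1, 3.14 and 3.17]{AGS15}}]\label{ags}
Let $(X,\meas,\cE)$ be a $\BE(K,N)$ diffusion space, where $X$ is a compact metrizable space and $\meas$ is a Borel measure with full support. Assume that every bounded $f\in\V$ with $\Gamma(f)\le1$ has a continuous representative, and that the supremum of $|f(x)-f(y)|$ over these $f$ is a finite distance $\dist$ inducing the topology of $X$. Then $\cE=2\Ch$, and $(X,\dist,\meas)$ is an $\RCD(K,N)$ space.
\end{theorem}

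\section{Manifolds with $L^1$ lower Ricci bounds}

All manifolds are closed, connected and $n$-dimensional. Integrals, norms $\|\cdot\|_p$ and perimeters refer to the normalized measure. The eigenvalues of $-\Delta$ are $0=\lambda_0\le\lambda_1\le\cdots$.

\subsection{Bochner's inequality with an error term}

Fix $M$ and put $\eps:=\eps_K(M)$. In this subsection $C$ depends only on an upper bound for $|K|$.

\begin{lemma}[Truncation of the flux]\label{trunc}
Let $v\in C^\infty(M)$ with $|v|\le1$, let $f:=(1-\Delta)^{-1}v$, and let $\Lambda\ge1$ with $\Lambda^2\eps\le1$. Then there exist $u\in C^\infty(M)$ and a smooth vector field $Z$ such that, with $w:=|Z|$,
\begin{enumerate}[(1)]
\item $\dv Z=u-v$, $|u|\le1$ and $w\le3\Lambda$;
\item $\|\nabla w\|_2+\|w\|_4\le C$;
\item $\|u-f\|_2+\|Z-\nabla f\|_2\le C/\Lambda$;
\item $(1-K_-)\int w\le\int|\nabla v|+3\Lambda\eps$.
\end{enumerate}
\end{lemma}

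\begin{proof}
Fix a smooth concave nondecreasing function $\alpha:[0,\infty)\to[0,2]$ with $\alpha(s)=s$ on $[0,1]$. For a small $\sigma\in(0,1)$, to be chosen below, put
$$
a(s):=(1-\sigma)\Lambda\alpha(s/\Lambda)+\sigma s .
$$
Then $a(s)=s$ on $[0,\Lambda]$ and $\sigma\le a'(s)\le a(s)/s\le1$. Let $u$ minimize $\int F(|\nabla u|)+\frac12\int(u-v)^2$, where $F'=a$. The integrand is smooth and uniformly convex in $\nabla u$, with bounded second derivatives. Thus $u$ is smooth by the De Giorgi-Nash and Schauder theories. With $s:=|\nabla u|$ and $Z:=a(s)\nabla u/s$, we have $\dv Z=u-v$, and $|u|\le1$ by the maximum principle. Note that $w=a(s)\le s$, and that $Z=\nabla u$ on $\{w\le\Lambda\}$.

Like every vector field, $Z$ satisfies
\begin{equation}\label{yano}
\dv(\nabla_ZZ)=Q+\Ric(Z,Z)+\langle Z,\nabla\dv Z\rangle,\qquad Q:=\tr(\nabla Z\circ\nabla Z).
\end{equation}
At a point with $s>0$, take an orthonormal basis with $e_1=\nabla u/s$. Then $\nabla Z=B\circ\Hess u$, where $B$ is diagonal with entries $b_1=a'(s)$ and $b_j=a(s)/s\ge b_1$ for $j\ge2$. Hence
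$$
Q=\sum_{i,j}b_ib_ju_{ij}^2,\qquad\nabla s=\sum_ju_{1j}e_j,\qquad\nabla w=b_1\nabla s,\qquad\nabla_ZZ=wB\nabla s .
$$
It follows that
\begin{equation}\label{sign}
|\nabla w|^2\le\frac{\langle\nabla w,\nabla_ZZ\rangle}{w}\le Q\quad\text{on }\{w>0\}.
\end{equation}
On $\{w<\Lambda\}$ we have $Q=|\Hess u|^2$ and $\nabla_ZZ=w\nabla w$.

Let us prove (1) by Bernstein's method. Choose $\kappa>0$ with $\Ric\ge-\kappa$. At a positive maximum of $s$, the left hand side of (\ref{yano}) equals $w\tr(B\Hess s)\le0$. Since $\langle Z,\nabla\dv Z\rangle=ws-\langle Z,\nabla v\rangle$, we get $s\le|\nabla v|+\kappa(2\Lambda+\sigma s)$ there. If $\sigma\kappa\le1/2$, this bounds $\max s$ independently of $\sigma$. We fix $\sigma$ so small that moreover $\sigma\max s\le\Lambda$. Then $w\le3\Lambda$. The quantities $\kappa$ and $\sigma$ play no further role.

Next, $\int w^2\le\int\langle Z,\nabla u\rangle=\int u(v-u)\le1$. Integrating (\ref{yano}) and using (\ref{sign}) and (1) gives
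$$
\int|\nabla w|^2\le\int Q=\int(\dv Z)^2-\int\Ric(Z,Z)\le4+K_-+9\Lambda^2\eps\le C .
$$
Moreover,
$$
\int w^4\le\int w^2\langle Z,\nabla u\rangle=-\int u\big(w^2\dv Z+2w\langle Z,\nabla w\rangle\big)\le2+2\|w\|_4^2\|\nabla w\|_2 .
$$
This proves (2).

Let $\eta=\eta(w)$ be a smooth nonincreasing function of $w$, equal to $1$ for $w\le\Lambda/2$ and to $0$ for $w\ge\Lambda$, with $|\eta'|\le4/\Lambda$. By (2),
\begin{equation}\label{cut}
\|\nabla\eta\|_2+\|(1+w)1_{\{w>\Lambda/2\}}\|_2\le C/\Lambda .
\end{equation}
Since $\nabla(\eta u)=\eta Z+u\nabla\eta$, the pair $(u,Z)$ is within $C/\Lambda$ of $(\eta u,\nabla(\eta u))$ in $L^2$. On the other hand, $u-\dv Z=f-\Delta f$ says that $(f,\nabla f)$ is the orthogonal projection of $(u,Z)$ to the space of pairs $(\phi,\nabla\phi)$. This proves (3).

Finally, multiply (\ref{yano}) by $\zeta:=(w^2+\delta)^{-1/2}$ and integrate. By (\ref{sign}), $-\langle\nabla\zeta,\nabla_ZZ\rangle\le\zeta Q$. Thus
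$$
\int\zeta\big(\Ric(Z,Z)+ws-\langle Z,\nabla v\rangle\big)\le0 .
$$
Letting $\delta\to0$ gives $\int s\le\int|\nabla v|+K_-\int w+3\Lambda\eps$, which implies (4).
\end{proof}

\begin{theorem}[Bochner's inequality with an $L^1$ error]\label{error}
Assume $\eps_K(M)\le1$. Let $f,\varphi\in C^\infty(M)$ satisfy $\varphi\ge0$,
$$
\|f\|_\infty+\|\Delta f\|_\infty+\|\nabla\Delta f\|_2\le1\quad\text{and}\quad\|\varphi\|_\infty+\|\Delta\varphi\|_\infty\le1 .
$$
Then
$$
\frac12\int|\nabla f|^2\Delta\varphi\ge\int\varphi\Big(\frac{(\Delta f)^2}{n}+\langle\nabla f,\nabla\Delta f\rangle+K|\nabla f|^2\Big)-C\eps_K(M)^{1/3}.
$$
\end{theorem}

\begin{proof}
We may assume $\eps>0$. Apply Lemma \ref{trunc} with $v:=f-\Delta f$ and $\Lambda:=\eps^{-1/3}$, and keep the notation of its proof. We test (\ref{yano}) with
$$
\zeta:=\varphi\eta+(1-\eta)\in[0,1].
$$
Put $\Theta(w):=\int_0^w\eta(r)r\,dr$. Since $\eta'\le0$ and $\varphi\le1$, (\ref{sign}) gives
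$$
\int\zeta\dv(\nabla_ZZ)=-\int\eta w\langle\nabla\varphi,\nabla w\rangle+\int(1-\varphi)\eta'\langle\nabla w,\nabla_ZZ\rangle\le\int\Theta(w)\Delta\varphi .
$$
By (\ref{cut}) and (3) of Lemma \ref{trunc}, $\Theta(w)$ is within $C/\Lambda$ of $|\nabla f|^2/2$ in $L^1$.

Let us estimate the three terms coming from the right hand side of (\ref{yano}). We have $Q\ge0$ everywhere, and $Q\ge(\dv Z)^2/n$ on $\{\eta>0\}$. As $\dv Z=\Delta f+(u-f)$, we obtain
$$
\int\zeta Q\ge\frac1n\int\varphi(\Delta f)^2-\frac C\Lambda .
$$
Next, $\zeta Z=\varphi Z+(1-\varphi)(1-\eta)Z$ is within $C/\Lambda$ of $\varphi\nabla f$ in $L^2$. Hence
$$
\int\zeta\Ric(Z,Z)\ge K\int\zeta w^2-9\Lambda^2\eps\ge K\int\varphi|\nabla f|^2-\frac C\Lambda-9\Lambda^2\eps .
$$
Finally $\langle Z,\nabla\dv Z\rangle\ge\langle Z,Z-\nabla v\rangle$, and $Z-\nabla v$ is within $C/\Lambda$ of $\nabla\Delta f$ in $L^2$. Thus
$$
\int\zeta\langle Z,\nabla\dv Z\rangle\ge\int\varphi\langle\nabla f,\nabla\Delta f\rangle-\frac C\Lambda .
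$$
Since $\Lambda^{-1}=\Lambda^2\eps=\eps^{1/3}$, the theorem follows.
\end{proof}

\subsection{The limit diffusion space}\label{limit}

Let $(M_k,g_k,\meas_k)$ satisfy $\eps_K(M_k)\to0$, with no other assumption. We denote its Dirichlet form by $\cE_k$ and its heat flow by $P_t^k$. Fix a nonprincipal ultrafilter on $\mathbb N$. In this subsection all limits in $k$ are taken along it. The construction below is an ultraproduct version of Mosco convergence; compare \cite{KS}.

Let $(\Omega,\meas)$ be the Loeb ultraproduct of the probability spaces $(M_k,\meas_k)$ \cite{Lo}. Every uniformly bounded sequence of Borel functions $f_k$ on $M_k$ defines an element $[f_k]\in L^\infty(\Omega)$, and every element arises in this way. This correspondence commutes with continuous pointwise operations, and $\int[f_k]=\lim\int f_k$. Thus $L^2(\Omega)$ is the closure of the uniformly bounded sequences in the ultraproduct of the Hilbert spaces $L^2(M_k)$. We write $f_k\to f$ if $(f_k)$ represents $f\in L^2(\Omega)$ in that ultraproduct.

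The formula $P_t[f_k]:=[P_t^kf_k]$ defines a symmetric Markov semigroup on $L^2(\Omega)$, which need not be strongly continuous. Put
$$
\cE(f):=\sup_{t>0}\frac1t\int(f-P_tf)f,\qquad\V:=\{f\in L^2(\Omega):\cE(f)<\infty\}.
$$
The functional $\cE$ does not increase under compositions with $1$-Lipschitz functions. Hence $\V$ is a vector lattice containing $1$, and its closure is $L^2(\cF)$ for a $\sigma$-algebra $\cF$. For $f\in\V$ we have $\|f-P_tf\|_2^2\le t\cE(f)$. So $P_t$ is strongly continuous on $L^2(\cF)$, and $\cE$ is its Dirichlet form. For $t>0$, $P_t$ maps $L^2(\Omega)$ into $\V$ by the spectral theorem on $M_k$. By symmetry, it vanishes on $L^2(\cF)^\perp$. Also, by the definition of $\cE$,
\begin{equation}\label{liminf}
f_k\to f\quad\Longrightarrow\quad\cE(f)\le\lim\cE_k(f_k).
\end{equation}
If $f\in\V$ and equality holds, we call $(f_k)$ a \emph{recovery sequence} for $f$.

Let $\cD$ be the linear span of the functions $f=[f_k]$ with
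\begin{equation}\label{moll}
f_k=\int_0^\infty\chi(t)P_t^kv_k\,dt,\qquad\chi\in C_c^\infty((0,\infty)),\quad\sup_k\|v_k\|_\infty<\infty .
\end{equation}
For each $j$ the functions $\Delta^jf_k$ are uniformly bounded, and $\Delta^jf=[\Delta^jf_k]$. Thus $(\Delta^jf_k)$ is a recovery sequence for $\Delta^jf$. The space $\cD$ is dense in $\V$ and in the domains of the powers of $\Delta$. By a diagonal argument every $f\in\V$ has a recovery sequence. By truncation, it can be taken uniformly bounded if $f$ is bounded.

Let $(f_k)$ be a recovery sequence, and let $r_k\to0$ have bounded energy. Applying (\ref{liminf}) to $f_k+cr_k$ for all $c\in\mathbb R$ gives
\begin{equation}\label{orth}
\lim\cE_k(f_k,r_k)=0 .
\end{equation}
It follows that two recovery sequences for the same function differ by a sequence whose energy tends to zero, and that linear combinations of recovery sequences are recovery sequences.

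\begin{proposition}[From $\eps_K\to0$ to $\BE(K,n)$]\label{belimit}
$(\Omega,\cF,\meas,\cE)$ is a diffusion space satisfying $\BE(K,n)$. Moreover:
\begin{enumerate}[(1)]
\item $|\nabla f_k|\to|\nabla f|$ for every recovery sequence $(f_k)$ for $f\in\V$;
\item if $f_k\to f$ is uniformly bounded, $|\nabla f_k|\le h_k$ and $\lim\|h_k-1\|_2=0$, then $f\in\V$ and $|\nabla f|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f=[f_k]$ be as in (\ref{moll}), normalized by $|f_k-\Delta f_k|\le1$. By Lemma \ref{trunc}, for each $\Lambda$ and large $k$, the function $|\nabla f_k|$ is within $C/\Lambda$ in $L^2$ of a function $w_k$ with $|w_k|\le3\Lambda$ and bounded energy. By (\ref{liminf}), $[w_k]\in\V$. Letting $\Lambda\to\infty$ shows that $|\nabla f_k|$ converges to an element of $L^2(\cF)$. The same proof applies to every element of $\cD$. For recovery sequences $f_k\to f$ and $f'_k\to f'$ we have
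$$
\lim\big\||\nabla f_k|-|\nabla f_k'|\big\|_2^2\le\cE(f-f').
$$
Hence, by density, $|\nabla f_k|$ converges for every recovery sequence, to a limit in $L^2(\cF)$ which depends only on $f$. We call it $|\nabla f|$ and define $\Gamma$ by polarization. Then $\Gamma$ is bilinear, $\cE=\int\Gamma$, and (1) holds.

Let $f_k,\phi_k,r_k$ be uniformly bounded with bounded energies. Assume that $(f_k)$ is a recovery sequence and that $r_k\to0$. Then
\begin{equation}\label{worth}
\int\phi_k\langle\nabla f_k,\nabla r_k\rangle=\cE_k(f_k,\phi_kr_k)-\int r_k\langle\nabla f_k,\nabla\phi_k\rangle\to0 .
\end{equation}
Indeed, the first term tends to zero by (\ref{orth}), and $r_k|\nabla f_k|\to0$ by (1).

Let $(f^i_k)$ be uniformly bounded recovery sequences for $f^i$, let $\Phi$ be a $C^2$ function, and let $(z_k)$ be a uniformly bounded recovery sequence for $\Phi(f^1,\dots,f^j)$. Put $r_k:=\Phi(f_k^1,\dots,f^j_k)-z_k$. By (\ref{worth}) with $\phi_k=\partial_i\Phi(f_k^1,\dots,f_k^j)$, and by (\ref{orth}) for $z_k$, we get $\cE_k(r_k)\to0$. So $\Phi(f_k^1,\dots,f^j_k)$ is a recovery sequence, and the chain rule passes to the limit. Thus we have a diffusion space.

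In the situation of (2), $f\in\V$ by (\ref{liminf}). Let $(z_k)$ be a uniformly bounded recovery sequence for $f$, and let $\phi_k\ge0$ be one for a bounded $0\le\phi\in\V$. By (\ref{worth}),
$$
\int\phi|\nabla f|^2=\lim\int\phi_k\langle\nabla z_k,\nabla f_k\rangle\le\int\phi|\nabla f| .
$$
Since $\phi$ is arbitrary, $|\nabla f|\le1$.

Finally, Theorem \ref{error} and (1) give (\ref{be}) with $N=n$ for $f\in\cD$ and for $\varphi$ of the form (\ref{moll}) with $\chi,v_k\ge0$. By density, it holds for all $f\in D(\Delta)$ with $\Delta f\in\V$. For a general test function $\varphi$, use $\int\chi(t)P_t\varphi\,dt$ with probability densities $\chi$ concentrating at $0$. These functions and their Laplacians converge weakly$^*$ in $L^\infty$ to $\varphi$ and $\Delta\varphi$.
\end{proof}

\subsection{Convergence to $\RCD$ spaces}

For a metric space $Y$, possibly with infinite distances, let $\cL_R(Y)$ be the set of $1$-Lipschitz functions $Y\to[0,R]$. Let $c_n$ be the constant in Proposition \ref{app}. We can now state the main result.

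\begin{theorem}[From $\eps_K\to0$ to $\RCD(K,n)$]\label{main}
Let $(M_k,g_k)$ be closed connected $n$-manifolds with $\eps_K(M_k)\to0$. Assume one of the following:
\begin{enumerate}[(A)]
\item $\inf_k\lambda_j(M_k)\to\infty$ as $j\to\infty$;
\item $\inf_k\lambda_1(M_k)>c_nK_-$.
\end{enumerate}
Then, after passing to a subsequence, there exist a finite union $(X,\dist,\meas)$ of compact $\RCD(K,n)$ spaces and Borel maps $\pi_k:M_k\to X$ with $(\pi_k)_\sharp\meas_k=\meas$ such that the following hold, where $T_kf:=f\circ\pi_k$.
\begin{enumerate}[(1)]
\item (Heat flows) For every $t>0$, $\|P_t^k-T_kP_tT_k^*\|_{L^\infty\to L^2}\to0$.
\item (Distances) There are smooth functions $h_k\ge1$ with $\|h_k-1\|_2\to0$ such that, for every $R$, the Hausdorff distance in $L^2(M_k)$ between $\cL_R(M_k,h_k^2g_k)$ and $T_k\cL_R(X)$ tends to zero.
\item (Perimeters) Given $\delta,R>0$, for all large $k$ and every $A\subset M_k$ with $\Per(A)\le R$ there is $A'\subset X$ with $\meas_k(A\triangle\pi_k^{-1}(A'))\le\delta$ and $\Per(A')\le\Per(A)+\delta$.
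\end{enumerate}
If $\inf_k\lambda_1(M_k)>0$, then $X$ is a single $\RCD(K,n)$ space. If a Sobolev inequality $\|f\|_q\le S(\|f\|_2+\|\nabla f\|_2)$ holds on all $M_k$ with fixed $q>2$ and $S$, then (A) holds, the convergence in (1) holds in the operator norm of $L^2$, and $\lambda_j(M_k)\to\lambda_j(X)\in[0,\infty]$ for all $j$.
\end{theorem}

When $X$ is a single $\RCD$ space, (2) says that $(M_k,h_k^2g_k,\meas_k)$ converges to $X$ in Gromov's concentration topology; see \cite{Sh}.

\begin{proof}
We use the notation of subsection \ref{limit}. It suffices to prove the assertions along the ultrafilter. Indeed, they involve only countably many numerical sequences, as we may take $t,\delta,R$ rational; here we use $\|\partial_tP_t\|_{L^2\to L^2}\le1/t$. A subsequence can then be extracted.

\emph{The limit space.} Using recovery sequences, we see that a uniform spectral gap passes to $\cE$. Under (A), we see in the same way that every $(j+1)$-dimensional subspace of $\V$ contains some $f\ne0$ with $\cE(f)\ge\inf_k\lambda_j(M_k)\|f\|_2^2$. So in that case $\V\hookrightarrow L^2(\cF)$ is compact. By Propositions \ref{belimit} and \ref{app}, we may identify $L^2(\cF)$ with $L^2(X)$ and $\cE$ with $2\Ch$, where $X$ is as stated.

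\emph{The maps.} Take nested finite Borel partitions of $X$ whose meshes tend to zero. Their cells correspond to subsets of $\Omega$, which are represented by nested partitions of $M_k$. Since $\meas_k$ has no atoms, we can arrange inductively that corresponding cells have exactly the same measure, and that null cells are represented by the empty set. A point of $M_k$ then determines a decreasing sequence of cells of $X$. Let $\pi_k$ send it to the common point of their closures. Approximating continuous functions by functions constant on cells, we see that $(\pi_k)_\sharp\meas_k=\meas$, and that $T_kf\to f$ for $f\in C(X)$. As $T_k$ is an isometry, $T_kf\to f$ for all $f\in L^2(X)$.

\emph{Heat flows.} Let $|v_k|\le1$ and $v:=[v_k]$. Then $T_k^*v_k$ converges weakly in $L^2(X)$ to the projection of $v$ to $L^2(\cF)$. Since $P_t$ is compact on $L^2(X)$, we get $T_kP_tT_k^*v_k\to P_tv$. As $P_t^kv_k\to P_tv$ by definition and $(v_k)$ is arbitrary, (1) follows.

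A uniform Sobolev inequality gives $\|P_t^k\|_{L^2\to L^\infty}\le C(t)$ \cite[Chapter 2]{Da}. This bounds the heat traces and implies (A). The same bound holds on $X$. Put $S_k:=T_kP_tT_k^*$. Then
$$
P_{2t}^k-T_kP_{2t}T_k^*=(P_t^k-S_k)P_t^k+\big((P_t^k-S_k)S_k\big)^*
$$
tends to zero in the operator norm of $L^2$, by (1). The convergence of eigenvalues follows from the min-max principle.

\emph{Distances.} Take bounded $1$-Lipschitz functions $f^1,f^2,\dots$ on $X$ containing a dense subset of $\cL_R(X)$ for every rational $R$, and smooth recovery sequences $(f_k^i)$ for them. By (1) of Proposition \ref{belimit}, $\|(|\nabla f^i_k|-1)_+\|_2\to0$ for each $i$. If $j(k)\to\infty$ slowly enough, there are therefore smooth functions
$$
h_k\ge\max\{1,|\nabla f_k^1|,\dots,|\nabla f_k^{j(k)}|\}\quad\text{with}\quad\|h_k-1\|_2\to0 .
$$
For $i\le j(k)$, the function $f_k^i$ and its truncations are $1$-Lipschitz for $h_k^2g_k$. As $\cL_R(X)$ is compact, this gives one half of (2). Conversely, every sequence $f_k\in\cL_R(M_k,h_k^2g_k)$ converges to an element of $\cL_R(X)$, by (2) of Proposition \ref{belimit} and the Sobolev to Lipschitz property. This gives the other half.

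\emph{Perimeters.} Let $A_k\subset M_k$ with $p:=\lim\Per(A_k)<\infty$. It suffices to show that $v:=[1_{A_k}]$ is $\cF$-measurable and has total variation at most $p$ on $X$. Take smooth functions $0\le v_k\le1$ with $v_k\to v$ and $\lim\int|\nabla v_k|\le p$. For $\tau\in(0,1)$ with $\tau K_-<1$, put $R_\tau:=(1-\tau\Delta)^{-1}$ on $M_k$, and $R_\tau v:=[R_\tau v_k]=\int_0^\infty e^{-t}P_{\tau t}v\,dt\in\V$.

We apply Lemma \ref{trunc} to $v_k$ and the metric $g_k/\tau$. This replaces $K$ by $\tau K$ and $\eps$ by $\tau\eps_K(M_k)$. In that metric, $\int v_k(v_k-u)=\int\langle\nabla v_k,Z\rangle$. Hence (1) and (3) of the lemma give
$$
\int v(v-R_\tau v)\le3\Lambda\sqrt\tau\,p+C/\Lambda .
$$
Letting $\tau\to0$ and then $\Lambda\to\infty$, and using $0\le R_\tau\le1$, we get $\|v-R_\tau v\|_2\to0$. Thus $v\in L^2(\cF)$.

The sequence $(R_\tau v_k)$ is a recovery sequence for $R_\tau v$, because $\tau\cE_k(R_\tau v_k)=\int(v_k-R_\tau v_k)R_\tau v_k$ and the same identity holds in the limit. So (3) and (4) of the lemma give, on letting $k\to\infty$ and then $\Lambda\to\infty$,
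$$
(1-\tau K_-)\int|\nabla R_\tau v|\le p .
$$
Letting $\tau\to0$, we conclude by the lower semicontinuity of the total variation.
\end{proof}

Let $\mathcal I_n$ be the isoperimetric profile of the unit sphere $\mathbb S^n$ with its normalized measure.

\begin{corollary}[$L^1$ stability of comparison theorems]\label{comparison}
For all $n\ge2$ and $\lambda,\delta>0$ there exists $\eps>0$ with the following property. If $\eps_{n-1}(M)\le\eps$ and $\lambda_1(M)\ge\lambda$, then:
\begin{enumerate}[(1)]
\item (L\'evy-Gromov) $\Per(A)\ge\mathcal I_n(\meas(A))-\delta$ for all Borel sets $A\subset M$;
\item (Lichnerowicz) $\int|f-\int f|^2\le\frac1n\int|\nabla f|^2+\delta\|f\|_\infty^2$ for all $f\in C^\infty(M)$;
\item (Myers) any two subsets of $M$ of measure at least $\delta$ are at distance at most $\pi+\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Otherwise there are $M_k$ with $\eps_{n-1}(M_k)\to0$ and $\lambda_1(M_k)\ge\lambda$, all violating the same assertion. The limit $X$ in Theorem \ref{main} is a single $\RCD(n-1,n)$ space.

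A violation of (1) gives, by (3) of that theorem, a subset of $X$ violating the L\'evy-Gromov inequality of Cavalletti-Mondino \cite{CaMo}. Functions $f_k$ with $\|f_k\|_\infty=1$ violating (2) have bounded energy. By (\ref{liminf}), their limit violates the inequality $\lambda_1(X)\ge n$ of \cite{EKS}. Finally, let $A_k,B_k$ violate (3). The functions $\min\{\dist_{g_k}(A_k,\cdot),\pi+\delta\}$ converge to a $1$-Lipschitz function on $X$ which takes both values $0$ and $\pi+\delta$ on sets of positive measure. This contradicts $\operatorname{diam}X\le\pi$ \cite{St}.
\end{proof}

\begin{corollary}[Gromov-Hausdorff limits and uniform limits]\label{pi}
Assume that $\eps_K(M_k)\to0$, that the $M_k$ satisfy the doubling condition and a $(1,2)$-Poincar\'e inequality with uniform constants, and that they converge in the measured Gromov-Hausdorff sense to a compact space $(Y,\dist_Y,\meas_Y)$. Then there is a distance $\dist$ on $Y$ with $\dist_Y\le\dist\le C\dist_Y$ such that $(Y,\dist,\meas_Y)$ is $\RCD(K,n)$. Here $C$ depends only on the doubling and Poincar\'e constants.

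If smooth metrics $g_k$ on a fixed manifold $M$ converge uniformly to a continuous metric $g$ and $\eps_K(M,g_k)\to0$, then $(M,\dist_g,\mathrm{vol}_g)$ is $\RCD(K,n)$.
\end{corollary}

\begin{proof}
The assumptions give a uniform Sobolev inequality and a uniform spectral gap \cite{HK}. So Theorem \ref{main} provides an $\RCD(K,n)$ space $X$. Let $q_k:M_k\to Y$ be Borel Gromov-Hausdorff approximations with $(q_k)_\sharp\meas_k\rightharpoonup\meas_Y$. We regard $C(Y)$ as a subalgebra of $L^\infty(\Omega)$ by $\phi\mapsto[\phi\circ q_k]$.

If $\phi$ is $1$-Lipschitz on $Y$, then $\phi\circ q_k$ is uniformly close to a $1$-Lipschitz function on $M_k$. Thus $\phi$ is $1$-Lipschitz on $X$. Conversely, let $f$ be $1$-Lipschitz on $X$, with a uniformly bounded recovery sequence $(f_k)$. Then $\|(|\nabla f_k|-1)_+\|_2\to0$. Fix $r>0$, and let $f_k^r(x)$ be the mean value of $f_k$ on $B_r(x)$. The measures of $r$-balls are bounded below. Hence the Poincar\'e inequality and telescoping over the radii at least $r$ give
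$$
\|f_k-f_k^r\|_1\le Cr+o(1),\qquad|f_k^r(x)-f_k^r(y)|\le C(\dist_{g_k}(x,y)+r)+o(1).
$$
So $f$ is within $Cr$ in $L^1$ of a $C$-Lipschitz function on $Y$. Letting $r\to0$, we see that $f$ is a $C$-Lipschitz function on $Y$. Therefore $X$ and $Y$ have the same algebra of Lipschitz functions, with the same integrals, and the first assertion follows.

In the case of uniform convergence take $q_k=\mathrm{id}$. For a Lipschitz function $f$ on $M$, the constant sequence is a recovery sequence, by the lower semicontinuity of the Dirichlet integral of $g$. Thus $|\nabla f|=|\nabla f|_g$, and $\dist=\dist_g$.
\end{proof}

We end this section by discussing the assumptions.

\begin{example}[Connected sums]\label{sum}
Let $n\ge3$, and let $M,M'$ have $\Ric\ge K$. Join them by a neck of size $r$. The curvature is $O(r^{-2})$ on a region of volume $O(r^n)$ and is unchanged elsewhere, so $\eps_K=O(r^{n-2})$. As $r\to0$, the Gromov-Hausdorff limit is the glued space of \cite{Ho}, while $X=M\sqcup M'$. Thus finite unions do occur. Using a growing number of round spheres, we see that no compact limit need exist without (A) or (B).

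Joining two points of $M$ by a short thin handle gives $X=M$, although the two points are identified in the Gromov-Hausdorff limit. Thus we cannot take $h_k\equiv1$. Attaching to $\mathbb S^n$ a small sphere by a suitably thinner neck produces a first eigenvalue near any prescribed number in $(0,n)$. Thus the additive error in (2) of Corollary \ref{comparison} is necessary.
\end{example}

\begin{example}[Optimality of $L^1$]\label{cone}
Take a flat surface of genus two with one cone point of angle $6\pi$, and smooth it at scale $r$ by a fixed model. Then $\int(-\Ric_{\min})_+^p=O(r^{2-2p})$. This is bounded for $p=1$ and tends to zero for every $p<1$. The smoothings satisfy uniform doubling and Poincar\'e inequalities, and their distances and heat flows converge to those of the singular surface. That surface is not an $\RCD$ space, because its cone angle exceeds $2\pi$ (see \cite{HS}). Products with flat tori give examples in all dimensions.
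\end{example}

The following two points are not settled by our method.

\begin{question}\label{q}
Can (2) of Theorem \ref{main} always be improved to convergence in Gromov's box distance? Do the assumptions of Corollary \ref{comparison} imply the Bishop inequality $\mathrm{vol}(M)\le\mathrm{vol}(\mathbb S^n)+\delta$?
\end{question}

\section{Appendix}

Here we verify the assumptions of Theorem \ref{ags} for the diffusion spaces used above. The ingredients are Hamilton's gradient estimate \cite{Ha} in the semigroup form of Bakry-Ledoux \cite{BL}, the distance from a set as in Hino-Ram\'irez \cite{HR}, and the Gelfand representation.

\begin{proposition}\label{app}
For $N\in[1,\infty)$ there is a constant $c_N>0$ with the following property. Let $(\Omega,\cF,\meas,\cE)$ be a $\BE(K,N)$ diffusion space. Assume that $\V\hookrightarrow L^2(\cF)$ is compact, or that
\begin{equation}\label{gap}
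\lambda\int\Big|f-\int f\Big|^2\le\cE(f)\qquad\forall f\in\V
\end{equation}
for some $\lambda>c_NK_-$. Then there are a finite union $X$ of compact $\RCD(K,N)$ spaces and an isometric isomorphism $L^2(X)\to L^2(\cF)$ which preserves pointwise operations and takes $2\Ch$ to $\cE$. If (\ref{gap}) holds for some $\lambda>0$, then $X$ has only one piece.
\end{proposition}

\begin{proof}
Let $\cA$ be the algebra of bounded $f\in\V$ with $\Gamma(f)\in L^\infty$, and let $\cA_1:=\{f\in\cA:\Gamma(f)\le1\}$. The set $\cA_1$ is closed under maxima, minima and uniformly bounded $L^2$ limits. By (\ref{grad}), $P_tL^\infty\subset\cA$, so $\cA$ is dense in $L^2(\cF)$. Put $I(t):=I_{-K_-}(t)$. If $tK_-\le1$, then $I(t)\ge e^{-2}t$. For $f\in\cA_1$, (\ref{grad}) with $-K_-$ in place of $K$ gives $(\Delta P_tf)^2\le N/(2I(t))$. Hence
\begin{equation}\label{speed}
\|P_tf-f\|_\infty\le e\sqrt{2Nt}\qquad(f\in\cA_1,\ tK_-\le1).
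\end{equation}

\emph{Step 1.} We claim that if $0<\delta\le f\le1$, then
\begin{equation}\label{ham}
\Gamma\Big(\sqrt{1-\log P_tf}\Big)\le\frac1{4I(t)} .
\end{equation}
Let $\ell\in D(\Delta)$, and let $0\le\psi\in\cA\cap D(\Delta)$ with $\Delta\psi\in L^\infty$. Applying (\ref{be}) to $P_r\ell$, integrating by parts and letting $r\to0$ gives
\begin{equation}\label{beweak}
\int\Gamma(\ell)\Delta\psi+2\int\Delta\ell\,\big(\psi\Delta\ell+\Gamma(\ell,\psi)\big)\ge-2K_-\int\psi\Gamma(\ell).
\end{equation}
Let $\varphi\ge0$ be bounded. After replacing $f$ and $\varphi$ by their averages $\int\chi(r)P_r(\cdot)\,dr$ with a probability density $\chi\in C_c^\infty((0,\infty))$, we may assume that they and their Laplacians belong to $\cA$. For $0\le s\le t$ put $u:=P_{t-s}f$, $\ell:=\log u$, $\varphi_s:=P_s\varphi$ and $\Psi(s):=\int\varphi_su\Gamma(\ell)$. Then
$$
\Psi'(s)=\int\Big(u\Gamma(\ell)\Delta\varphi_s-\varphi_s\Gamma(\ell)\Delta u+2\frac{\Delta u}{u}\big(\varphi_s\Delta u+\Gamma(u,\varphi_s)\big)\Big).
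$$
Since $\Delta\ell=\Delta u/u-\Gamma(\ell)$, this is the left hand side of (\ref{beweak}) for $\psi=u\varphi_s$. Thus $\Psi'\ge-2K_-\Psi$. On the other hand, $\Psi$ is the derivative of $\int\varphi_su\log u$, and $f\log f\le0$. Therefore
$$
I(t)\int\varphi\,P_tf\,\Gamma(\log P_tf)\le\int_0^t\Psi(s)\,ds\le-\int\varphi\,P_tf\log P_tf .
$$
Removing the averaging, we get $I(t)\Gamma(\log P_tf)\le-\log P_tf$, which implies (\ref{ham}).

\emph{Step 2.} For $U\in\cF$ with $\meas(U)>0$, let $\rho_U$ be the essential supremum of the nonnegative $f\in\cA_1$ vanishing on $U$. Then $\rho_U\wedge r\in\cA_1$ for all $r>0$. Put $B_r:=\{\rho_U\le r\}$. We claim that there is $D=D(N)$ with
\begin{equation}\label{doub}
\meas(B_{2r})\le D\meas(B_r)\qquad\text{whenever }r^2K_-\le1 .
\end{equation}
Take $t:=r^2/(8e^2N)$. By (\ref{speed}) applied to $\rho_U\wedge r$, we have $P_t1_{B_r}\ge1/2$ on $U$. Thus
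$$
G:=\sqrt{1-\log P_t(\delta+(1-\delta)1_{B_r})}
$$
is at most $2$ on $U$. By (\ref{ham}) and the maximality of $\rho_U$, we have $2\sqrt{I(t)}(G-2)_+\le\rho_U$. So $G\le2+r/\sqrt{I(t)}\le C(N)$ on $B_{2r}$. Letting $\delta\to0$ gives $P_t1_{B_r}\ge1/D$ on $B_{2r}$. Integration proves (\ref{doub}).

\emph{Step 3.} We claim that for every $r>0$ there is $c(r)>0$, independent of $U$, with
\begin{equation}\label{lower}
\meas(B_r)\ge c(r).
\end{equation}
By (\ref{doub}), it suffices to bound $\meas(B_{2r})$ from below for a single $r$ with $r^2K_-\le1$. The function $f:=(2-\rho_U/r)_+\wedge1$ equals $1$ on $B_r$ and vanishes outside $B_{2r}$. Hence $\cE(f)\le Dr^{-2}\|f\|_2^2$.

If $\V\hookrightarrow L^2$ is compact, the functions $f/\|f\|_2$ range in a compact subset of the unit sphere of $L^2$. So the measures of their supports are bounded below. Otherwise we use (\ref{gap}) with $c_N:=2D$, and choose $r$ with $r^2>2D/\lambda$ and $r^2K_-\le1$. If $\meas(B_{2r})\le1/2$, then $\int|f-\int f|^2\ge\frac12\|f\|_2^2$, and (\ref{gap}) gives $\lambda\le2D/r^2$. This is a contradiction, which proves (\ref{lower}).

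\emph{Step 4.} By Gelfand's theorem, the closure of $\cA$ in $L^\infty$ is $C(X)$ for a compact Hausdorff space $X$. The integral defines a Radon probability measure $\meas$ on $X$ with full support. Since $\cA$ is dense, $L^2(X)=L^2(\cF)$. Put
$$
\dist(x,y):=\sup_{f\in\cA_1}|f(x)-f(y)|\in[0,\infty].
$$
This extended distance separates points, is lower semicontinuous, and induces a topology finer than that of $X$. As $X$ is compact, $\dist$ is complete.

Let $x_1,\dots,x_q$ have mutual distances greater than $4r$, where $q\ge2$. For $i\ne j$ choose $f_{ij}=f_{ji}\in\cA_1$ with $|f_{ij}(x_i)-f_{ij}(x_j)|>4r$, and put
$$
\rho_i:=\max_{j\ne i}|f_{ij}-f_{ij}(x_i)|\in\cA_1,\qquad U_i:=\{\rho_i<r\}.
$$
Each $U_i$ has positive measure, and $(\rho_i-r)_+\le\rho_{U_i}$. By (\ref{lower}), the disjoint sets $\{\rho_i\le2r\}$ have measure at least $c(r)$. So $q\le1/c(r)$. Thus $(X,\dist)$ is totally bounded, hence compact, and $\dist$ induces the topology of $X$.

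In particular, $X$ splits into finitely many compact open classes $X_i$ of points at finite distance. By Dini's theorem, $\dist(x,\cdot)\wedge R$ is a uniform limit of elements of $\cA_1$, so it belongs to $\cA_1$. Taking $x\in X_i$ and truncating from below at $\operatorname{diam}X_i$, we see that $R1_{X_i}\in\cA_1$ for every $R$. Hence $\Gamma(1_{X_i})=0$. Under (\ref{gap}) this forces $X_i=X$. In general, $\cE$ is the direct sum of its restrictions to the $X_i$. After normalizing the measure, each restriction satisfies the assumptions of Theorem \ref{ags}, with the distance $\dist$. This completes the proof.
\end{proof}

\end{document}
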